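\documentclass[letterpaper]{article}
\usepackage[margin=1.4in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newcommand{\caldararu}{C\u{a}ld\u{a}raru}
\newcommand{\QCoh}{\mathrm{QCoh}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Oscr}{\mathscr{O}}
\newcommand{\Ascr}{\mathscr{A}}
\newcommand{\Bscr}{\mathscr{B}}
\newcommand{\sHom}{\mathscr{H}\!\mathit{om}}
\newcommand{\sEnd}{\mathscr{E}\!\mathit{nd}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{An elementary proof of the reconstruction theorem\\ for twisted sheaves}
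\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of \caldararu's conjecture for quasi-compact and
quasi-separated schemes, a theorem of Antieau. The main observation is that the
points of such a scheme correspond to the quasi-injective twisted sheaves whose
endomorphisms form a division ring. The proof uses no derived categories, quotient
categories, or stacks.

\paragraph{Mathematics Subject Classification 2020}
Primary: 14F22, 16H05. Secondary: 18E10, 14F06.
\end{abstract}

\section{Introduction}

A class $\alpha\in\mathrm{H}^2_{\text{\'et}}(X,\Gm)$ on a scheme $X$ determines an
abelian category $\QCoh(X,\alpha)$ of $\alpha$-twisted quasi-coherent sheaves. The
classes of Azumaya algebras form a subgroup, the Brauer group $\Br(X)$. If $\alpha$
is the class of $\Ascr$, an $\alpha$-twisted sheaf amounts to an $\Ascr$-module.
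\caldararu~\cite[Conjecture 4.1]{caldararu} predicted that the category of twisted
sheaves remembers both the scheme and the class.

We give a new proof of the conjecture in the general form established by
Antieau~\cite[Theorem 1.1]{antieau}.

\begin{theorem}[\caldararu's conjecture]\label{thm:main}
Let $R$ be a commutative ring, let $X$ and $Y$ be quasi-compact and quasi-separated
$R$-schemes, and let $\alpha\in\Br(X)$ and $\beta\in\Br(Y)$. Every $R$-linear
equivalence $F:\QCoh(X,\alpha)\to\QCoh(Y,\beta)$ induces an isomorphism of
$R$-schemes $f:X\to Y$ with $f^*(\beta)=\alpha$. Moreover, $\supp FM=f(\supp M)$ for
every object $M$.
\end{theorem}

The untwisted case is due to Gabriel~\cite{gabriel} for noetherian schemes, and to
Rosenberg~\cite{rosenberg} and Gabber in general; Gabber's proof is presented by
Brandenburg in~\cite{brandenburg}. In the twisted case, Perego~\cite{perego} recovered
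a noetherian scheme from its twisted coherent sheaves, and Canonaco and
Stellari~\cite{cs} proved the conjecture for smooth projective varieties. Antieau
builds a spectrum of localizing subcategories and a stack of quotient categories on it.
He then passes to \'etale stacks of dg categories and applies To\"en's results on the
derived Brauer group~\cite{toen}. Two later proofs avoid dg categories, but both
assume separatedness. Calabrese and Groechenig~\cite{cg} treat $\Gm$-gerbes on
quasi-compact separated algebraic spaces, using a moduli stack of pointlike objects.
Burban and Drozd~\cite{bd} treat separated noetherian schemes, using the structure of
indecomposable injective sheaves.

Our argument has three steps. First, we characterize the skyscraper sheaves of simple
modules at the points of $X$, closed or not, by a condition on their endomorphisms.
The equivalence $F$ must preserve these sheaves, and this gives a homeomorphism $f$
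compatible with supports. Second, a universal property shows that an equivalence which
preserves supports also preserves sheaves of homomorphisms. Third, if $\Ascr$ and
$\Bscr$ represent $\alpha$ and $\beta$, we look at the endomorphism sheaf of the single
object $\Ascr\oplus F^{-1}\Bscr$. Its center is both $\Oscr_X$ and $\Oscr_Y$, and one of
its corners gives $\Bscr\otimes\Ascr^{\op}\cong\sEnd_{\Oscr}(F\Ascr)$. Apart from the
standard facts recalled at the start of Section~\ref{sec:twisted}, we need only
Nakayama's lemma and Wedderburn's theorem.

Several of the ideas have earlier sources. The plan of recovering first the points, then
the topology, and then the functions as a center is Gabriel's, as is the envelope
described in Lemma~\ref{lem:terminal} (see~\cite[Chapter III]{gabriel}).
Quasi-injective modules were introduced by Johnson and Wong~\cite{jw}. Our notion of
point is closest to the atoms of Storrer~\cite{storrer}. Kanda~\cite[Theorem 7.6]{kanda}
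identified the atoms of $\QCoh(X)$ with the points of $X$ when $X$ is locally
noetherian, and the skyscraper sheaves are his atomic objects. Skyscraper sheaves, in
families, are also the basis of~\cite{cg}. The proof of Lemma~\ref{lem:support} adapts
an argument from~\cite[Section 2]{brandenburg}, and classical Morita theory is used to
compare the Brauer classes in~\cite{bd}. Lemmas~\ref{lem:uniform}, \ref{lem:fg},
\ref{lem:center}, and~\ref{lem:centralizer} are standard, and we include their proofs
for completeness. What we add is Proposition~\ref{prop:points}, which needs no
noetherian or separatedness hypothesis, and the direct route from it to the theorem.

\section{Background on abelian categories}

We use two properties of an object in an abelian category. Both are evidently preserved
by equivalences.

\begin{definition}
An object $M$ is \emph{finitely generated} if every directed family of subobjects with
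sum $M$ has $M$ as a member.
\end{definition}

\begin{definition}
An object $P$ is a \emph{point} if $\End(P)$ is a division ring and $P$ is
quasi-injective, meaning that every morphism from a subobject of $P$ to $P$ extends to
an endomorphism of $P$. In particular, a point is non-zero.
\end{definition}

\begin{lemma}\label{lem:uniform}
Finitely many non-zero subobjects of a point $P$ have non-zero intersection.
\end{lemma}

\begin{proof}
It is enough to treat two non-zero subobjects $N$ and $N'$. If $N\cap N'=0$, the
projection $N\oplus N'\to N\subseteq P$ extends to an endomorphism of $P$ that is neither
zero nor invertible.
\end{proof}

\section{Twisted sheaves as modules}\label{sec:twisted}

From now on, $X$ and $Y$ are quasi-compact and quasi-separated. An Azumaya algebra on $X$
is an $\Oscr_X$-algebra $\Ascr$, locally free of finite and nowhere zero rank, such that
left and right multiplication give an isomorphism
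$\Ascr\otimes\Ascr^{\op}\to\sEnd_{\Oscr_X}(\Ascr)$. We take the following facts as known.
\begin{enumerate}
\item The center of $\Ascr$ is $\Oscr_X$, and each fiber $\Ascr(x)=\Ascr_x\otimes k(x)$ is
a central simple algebra. Two Azumaya algebras $\Ascr$ and $\Bscr$ have the same class if
$\Bscr\otimes\Ascr^{\op}\cong\sEnd_{\Oscr_X}(E)$ for a vector bundle $E$ of nowhere zero
rank. See~\cite{brauer}.
\item If $\Ascr$ represents $\alpha$, then $\QCoh(X,\alpha)$ is equivalent to the category
$\QCoh(X,\Ascr)$ of quasi-coherent left $\Ascr$-modules, by tensoring with a twisted vector
bundle. This equivalence is $\Gamma(X,\Oscr_X)$-linear and preserves supports.
See~\cite[Section 1.3]{thesis}.
\item If $j:U\to X$ is the inclusion of a quasi-compact open subset, then $j_*$ preserves
quasi-coherence. See~\cite[Proposition 6.7.1]{ega}.
\end{enumerate}
By (2), we may work in $\QCoh(X,\Ascr)$ throughout. The support of an object is
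$\supp M=\{x\in X: M_x\neq0\}$.

For $j:U\to X$ as in (3), put $L_UM=j_*(M|_U)$ and let $\eta_U:M\to L_UM$ be the natural
map. By adjunction, morphisms $M'\to L_UM$ correspond bijectively to their restrictions
$M'|_U\to M|_U$. In particular, $j_*$ identifies $\QCoh(U,\Ascr)$ with the full subcategory
of $\QCoh(X,\Ascr)$ on which $\eta_U$ is invertible. Every subobject $K\subseteq M|_U$ is the
restriction of a subobject of $M$, namely
\[
    \overline{K}=\eta_U^{-1}(j_*K).
\]
We call a morphism a \emph{$U$-isomorphism} if its restriction to $U$ is invertible.
Equivalently, the supports of its kernel and cokernel do not meet $U$.

\begin{lemma}\label{lem:terminal}
The map $\eta_U$ is terminal among the $U$-isomorphisms with source $M$. That is, for every
$U$-isomorphism $w:M\to M'$ there is a unique $v:M'\to L_UM$ with $vw=\eta_U$.
\end{lemma}

\begin{proof}
By adjunction, $vw=\eta_U$ if and only if $v|_U=(w|_U)^{-1}$, and exactly one $v$ has this
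restriction.
\end{proof}

\begin{lemma}\label{lem:fg}
An object $M$ of $\QCoh(X,\Ascr)$ is finitely generated if and only if it is of finite type
over $\Oscr_X$. The closed subsets of $X$ are exactly the supports of finitely generated
objects.
\end{lemma}

\begin{proof}
If $M$ is of finite type, choose finitely many generators on each member of a finite affine
cover. In a directed family of subobjects with sum $M$, some member contains them all, and
so equals $M$.

Conversely, let $M$ be finitely generated and let $U$ be an affine open. As $K$ runs through
the subobjects of $M|_U$ of finite type, the $\overline{K}$ form a directed family. Its sum is
$M$: a section of $M$ over an affine open $V$ restricts to a section of some $K$ on the
quasi-compact set $U\cap V$, and is then a section of $\overline{K}$. Hence $M=\overline{K}$
for some $K$, and $M|_U=K$ is of finite type.

Finally, a sheaf of finite type has closed support, and a closed subset $Z$, with its reduced
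structure, is the support of $\Ascr\otimes\Oscr_Z$.
\end{proof}

The center of a sheaf of rings is the subsheaf of those sections which are central after
restriction to every smaller open set.

\begin{lemma}\label{lem:center}
If $N=\Ascr\oplus Q$ in $\QCoh(X,\Ascr)$, then the center of $\sEnd_\Ascr(N)$ is $\Oscr_X$.
\end{lemma}

\begin{proof}
Clearly $\Oscr_X$ embeds in the center. Let $z$ be a local section of the center, and put
$e=(1,0)$. Each local section $n$ of $N$ defines a local endomorphism
$\varphi_n:(a,q)\mapsto an$, and
\[
    z(n)=z(\varphi_n(e))=\varphi_n(z(e))=cn,
\]
where $c$ is the first component of $z(e)$. Since $z$ is $\Ascr$-linear, $c$ is central in
$\Ascr$. Thus $c$ is a section of $\Oscr_X$.
\end{proof}

\section{Reconstruction of the scheme}

Let $X$ and $Y$ be schemes over $R$, with Azumaya algebras $\Ascr$ and $\Bscr$, and fix an
$R$-linear equivalence $F:\QCoh(X,\Ascr)\to\QCoh(Y,\Bscr)$. This section proves the following.

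\begin{theorem}\label{thm:scheme}
There is an isomorphism of $R$-schemes $f:X\to Y$ such that, when $X$ and $Y$ are identified
by $f$,
\begin{enumerate}
\item[\rm(a)] $\supp FM=\supp M$ for every $M$;
\item[\rm(b)] for every quasi-compact open $U$, there is an equivalence
$\QCoh(U,\Ascr)\simeq\QCoh(U,\Bscr)$ taking $M|_U$ to $(FM)|_U$, up to isomorphism, for every $M$;
\item[\rm(c)] $\sEnd_\Bscr(F\Ascr)\cong\Ascr^{\op}$ as $\Oscr_X$-algebras.
\end{enumerate}
\end{theorem}

We begin with the points. Let $x\in X$. By Wedderburn's theorem, $\Ascr(x)$ has a unique simple
module $S(x)$ up to isomorphism, and every $\Ascr(x)$-module is a direct sum of copies of it.
Let $\delta(x)$ be the skyscraper sheaf whose sections over $V$ are $S(x)$ if $x\in V$ and $0$
otherwise. It is quasi-coherent, since on an affine open $V\ni x$ it is the sheaf associated
with the $\Ascr(V)$-module $S(x)$. Its support is $\overline{\{x\}}$, and
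$L_V\delta(x)=\delta(x)$ whenever $x\in V$. As for any skyscraper sheaf,
\begin{equation}\label{eq:sky}
    \Hom(M,\delta(x))=\Hom_{\Ascr_x}(M_x,S(x)).
\end{equation}

\begin{proposition}\label{prop:points}
The map $x\mapsto\delta(x)$ is a bijection from $X$ to the isomorphism classes of points of
$\QCoh(X,\Ascr)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:sky}, $\End(\delta(x))=\End(S(x))$ is a division ring. A non-zero section of
$\delta(x)$ has non-zero germ at $x$, so every non-zero subobject $N\subseteq\delta(x)$ has
$N_x=S(x)$. By~\eqref{eq:sky} again, $\End(\delta(x))\to\Hom(N,\delta(x))$ is bijective. Thus
$\delta(x)$ is a point. Its support determines $x$, so the map is injective.

Now let $P$ be a point. We claim the following.
\begin{quote}
$(*)$ If $V$ is an affine open and $\eta_V:P\to L_VP$ is injective, then each
$s\in\Oscr_X(V)$ acts on $P(V)$ either by zero or bijectively.
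\end{quote}
Indeed, regard $P$ as a subobject of $L_VP$, on which $s$ acts as an endomorphism. The
subobject $N=P\cap s^{-1}(P)$ agrees with $P$ over $V$. The morphism $s:N\to P$ extends to an
endomorphism of $P$. This endomorphism is zero or invertible, and over $V$ it is multiplication
by $s$. This proves $(*)$.

As $U$ runs through a finite affine cover of $X$, the kernels of the maps $\eta_U:P\to L_UP$
have zero intersection. By Lemma~\ref{lem:uniform}, one of them is zero. Fix such a $U$, and
note that $P(U)\neq0$. By $(*)$, the annihilator of $P(U)$ in $\Oscr_X(U)$ is a prime ideal, and
the functions outside it act bijectively. So $P(U)$ is an $\Ascr(x)$-module, where $x\in U$
corresponds to this prime. If $P|_U=K\oplus K'$, then
$\overline{K}\cap\overline{K'}=\ker\eta_U=0$, so $K$ or $K'$ is zero by
Lemma~\ref{lem:uniform}. Therefore $P(U)\cong S(x)$, and
\[
    P\subseteq L_UP\cong\delta(x),\qquad P_x=S(x).
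\]

It remains to see that the inclusion is an equality on each affine open $V$. If $x\notin V$,
both sides vanish. If $x\in V$, then $\eta_V$ is injective on $\delta(x)$, hence on $P$, so
$(*)$ applies. A function $s\in\Oscr_X(V)$ with $s(x)\neq0$ does not kill the stalk $P_x$, and
so acts bijectively on $P(V)$. Thus $P(V)$ equals its localization $P_x=S(x)$.
\end{proof}

\begin{lemma}\label{lem:support}
We have $x\in\supp M$ if and only if some subobject of $M$ has a non-zero morphism to $\delta(x)$.
\end{lemma}

\begin{proof}
If $M_x=0$, there is no such morphism, by~\eqref{eq:sky}. If $M_x\neq0$, choose a section of $M$
over an affine open $U\ni x$ with non-zero germ at $x$. Let $K\subseteq M|_U$ be the subobject it
generates. The stalk $\overline{K}_x=K_x$ is non-zero and finitely generated over $\Oscr_{X,x}$.
By Nakayama's lemma, the $\Ascr(x)$-module $K_x\otimes k(x)$ is non-zero, so it maps onto $S(x)$.
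By~\eqref{eq:sky}, this gives a non-zero morphism $\overline{K}\to\delta(x)$.
\end{proof}

\begin{corollary}\label{cor:homeo}
There is a homeomorphism $f:X\to Y$ with $\supp FM=f(\supp M)$ for every $M$.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:points}, the rule $F\delta(x)\cong\delta(f(x))$ defines a bijection $f$.
The formula for supports follows from Lemma~\ref{lem:support}. By Lemma~\ref{lem:fg}, both $f$ and
$f^{-1}$ then take closed sets to closed sets.
\end{proof}

From now on we identify the spaces underlying $X$ and $Y$ by $f$. Thus $\Oscr_X$, $\Oscr_Y$,
$\Ascr$, and $\Bscr$ are sheaves of $R$-algebras on one space, and $F$ preserves supports.

\begin{proposition}\label{prop:local}
For every quasi-compact open $U$ and every $M$, there is a unique isomorphism $FL_UM\cong L_UFM$
carrying $F\eta_U$ to $\eta_U$. These isomorphisms induce $R$-linear isomorphisms of sheaves
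\[
    \Phi:\sHom_\Ascr(M,N)\longrightarrow\sHom_\Bscr(FM,FN),
\]
which respect composition and are given by $F$ on global sections.
\end{proposition}

\begin{proof}
Since $F$ is exact and preserves supports, $w$ is a $U$-isomorphism if and only if $Fw$ is one. By
Lemma~\ref{lem:terminal}, both $F\eta_U$ and $\eta_U$ are therefore terminal among the
$U$-isomorphisms with source $FM$. This gives the first statement. We obtain $R$-linear bijections
\begin{align*}
    \Hom(M|_U,N|_U)&=\Hom(L_UM,L_UN)\\
    &\xrightarrow{\ F\ }\Hom(L_UFM,L_UFN)=\Hom((FM)|_U,(FN)|_U),
\end{align*}
which respect composition and reduce to $F$ when $U=X$.

The quasi-compact opens form a basis, so we need only check compatibility with restriction to a
quasi-compact open $V\subseteq U$. By Lemma~\ref{lem:terminal}, the restriction map
$\rho_M:L_UM\to L_VM$ is the unique morphism with $\rho_M\eta_U=\eta_V$. Hence $F\rho_M$ is
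identified with $\rho_{FM}$. The restriction to $V$ of a morphism $\varphi:L_UM\to L_UN$ corresponds
to the unique $\psi:L_VM\to L_VN$ with $\psi\rho_M=\rho_N\varphi$, and $F$ preserves this equation.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:scheme}]
Choose $Q$ with $FQ\cong\Bscr$. Proposition~\ref{prop:local} gives an isomorphism of sheaves of
$R$-algebras
\[
    \Phi:\sEnd_\Ascr(\Ascr\oplus Q)\longrightarrow\sEnd_\Bscr(F\Ascr\oplus\Bscr).
\]
By Lemma~\ref{lem:center}, the center of the source is $\Oscr_X$ and the center of the target is
$\Oscr_Y$. The resulting isomorphism of sheaves of $R$-algebras $\Oscr_X\cong\Oscr_Y$ makes $f$ an
isomorphism of $R$-schemes.

Part (a) is Corollary~\ref{cor:homeo}. For (b), the first statement of
Proposition~\ref{prop:local} shows that $F$ restricts to an equivalence between the full
subcategories on which $\eta_U$ is invertible, and takes $L_UM$ to $L_UFM$. For (c), note that
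$\Phi$ is $\Oscr_X$-linear by the construction of $f$. It carries the projection onto $\Ascr$ to the
projection onto $F\Ascr$. Multiplying on both sides by these idempotents, we get an isomorphism
$\Ascr^{\op}=\sEnd_\Ascr(\Ascr)\cong\sEnd_\Bscr(F\Ascr)$.
\end{proof}

\section{\caldararu's conjecture}

To compare the Brauer classes, we use a form of the centralizer theorem.

\begin{lemma}\label{lem:centralizer}
Let $B$ be an Azumaya algebra over a commutative ring $C$, and let $E$ be a finitely generated
projective left $B$-module. Then the natural algebra map $B\otimes_C\End_B(E)\to\End_C(E)$ is an
isomorphism.
\end{lemma}

\begin{proof}
The map $B\otimes_C\Hom_B(E,E')\to\Hom_C(E,E')$ sending $b\otimes\varphi$ to
$m\mapsto b\varphi(m)$ is natural in the $B$-modules $E$ and $E'$, and both sides are additive in
each. For $E=E'=B$, it is the isomorphism $B\otimes_CB^{\op}\to\End_C(B)$ in the definition of an
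Azumaya algebra. It is therefore an isomorphism whenever $E$ and $E'$ are summands of finite free
$B$-modules.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose Azumaya algebras $\Ascr$ and $\Bscr$ representing $\alpha$ and $\beta$, identify $X$ with $Y$
by the isomorphism $f$ of Theorem~\ref{thm:scheme}, and put $E=F\Ascr$. The statement about supports
is Theorem~\ref{thm:scheme}(a). In particular, $\supp E=X$. By Lemma~\ref{lem:fg}, $E$ is of finite
type.

Let $U$ be an affine open. By Theorem~\ref{thm:scheme}(b), $E(U)$ is the image of the projective
module $\Ascr(U)$ under an equivalence of module categories. So $E(U)$ is a finitely generated
projective module over $\Bscr(U)$, and hence over $\Oscr_X(U)$. Thus $E$ is a vector bundle of
nowhere zero rank. Theorem~\ref{thm:scheme}(c) and Lemma~\ref{lem:centralizer} now give
\[
    \Bscr\otimes\Ascr^{\op}\cong\Bscr\otimes\sEnd_\Bscr(E)\cong\sEnd_{\Oscr_X}(E),
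\]
where the second map is the natural one and is checked to be invertible on affine opens. Hence
$\Ascr$ and $\Bscr$ have the same class, that is, $f^*(\beta)=\alpha$.
\end{proof}

\section{Concluding remarks}

\begin{enumerate}
\item The proof also describes the equivalence. If $FQ\cong\Bscr$, then
Proposition~\ref{prop:local} gives $\sEnd_\Ascr(Q)\cong\Bscr^{\op}$, so $Q$ is an
$(\Ascr,\Bscr)$-bimodule. It also gives natural isomorphisms
$FM\cong\sHom_\Bscr(\Bscr,FM)\cong\sHom_\Ascr(Q,M)$.

\item Neither condition in the definition of a point can be dropped. The abelian group
$\mathbb{Z}/4$ is quasi-injective, but its endomorphism ring is not a division ring. On
$\mathbb{P}^1$ over a field $k$, we have $\End(\Oscr)=k$, but a subsheaf $\Oscr(-1)\subset\Oscr$ has a
two-dimensional space of maps to $\Oscr$.

\item We have used that $\alpha$ and $\beta$ come from Azumaya algebras, as the hypotheses of
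Theorem~\ref{thm:main} provide. We do not reprove the variants for more general cohomology classes.
For these, see~\cite[Sections 5 and 6]{antieau} in the noetherian case and~\cite{cg} in the
separated case.
\end{enumerate}

\end{document}
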